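\documentclass[aps,pre,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Strange attractors and infinite multistability in two interacting populations of quadratic integrate-and-fire neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exact firing-rate equations of two identical, symmetrically coupled populations of quadratic integrate-and-fire neurons with synaptic pulses of finite width. Collective chaos in this model has so far been seen only numerically. We prove that it occurs for every pulse width and every degree of heterogeneity. For suitable excitatory couplings, the equations have a non-symmetric steady state with a triple zero eigenvalue. Arbitrarily close to it there are Shilnikov loops, strange attractors for a set of parameters that is not of measure zero, and parameter values at which infinitely many stable limit cycles coexist. For narrow pulses we derive explicit scaling laws for the location of this point. For instantaneous pulses no such point exists. The derivation uses no numerical computation.
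\end{abstract}

\maketitle

\section{Introduction}

Large networks of simple units can move collectively in ways that neither the units nor the symmetry of the network suggest. Chimera states~\cite{kuramoto} and collective chaos are two well-known examples. Abrams et al.~\cite{abrams} showed that two identical populations suffice for a chimera, and solved their model with the Ott--Antonsen ansatz~\cite{ott}. Olmi et al.~\cite{olmi} found both effects in simulations of two populations of leaky integrate-and-fire neurons.

For quadratic integrate-and-fire (QIF) neurons, Montbri\'o et al.~\cite{mpr} derived exact equations for the firing rate and the mean potential. Ratas and Pyragas extended them to pulses of finite width~\cite{rp16} and then to two identical populations~\cite{rp17}. Working numerically at a fixed pulse width and heterogeneity, they found non-symmetric steady states, chimera-like oscillations, chaos and bistability.

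Chaos has also been reported in QIF mean-field models with delay~\cite{pazo}, bimodal heterogeneity~\cite{bimodal}, adaptation~\cite{ferrara,barrio} and external forcing~\cite{mpr,contreras}. Chimeras in two weakly coupled QIF populations have been explained by a reduction to the Kuramoto model~\cite{clusella}. To our knowledge, however, the evidence for chaotic attractors in these models is numerical.

An analytical route to chaos was opened by Ib\'a\~nez and Rodr\'iguez~\cite{ir,bir}. They showed that generic unfoldings of a nilpotent triple zero eigenvalue contain Shilnikov loops~\cite{shilnikov}. Drubi et al.~\cite{drubi} applied this to two coupled Brusselators. To follow this route, one must locate the singularity and check several non-degeneracy conditions. In the QIF model the singularity is determined by transcendental equations, and it does not lie among the symmetric states.

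Here we prove that the model of Ref.~\cite{rp17}, without any modification, has strange attractors for every pulse width and every heterogeneity. We also show that the number of its coexisting attractors can be infinite. The proof has two new ingredients. An identity for the linear response of a population reduces the non-degeneracy conditions to elementary inequalities, valid for all pulse widths. A degree argument then removes the need to verify that the unfolding is generic.

Section~\ref{s2} introduces the model and states the result. In Sec.~\ref{s3} we linearize about the steady states and collect the estimates that we need. Section~\ref{s4} contains the proof, Sec.~\ref{s5} treats narrow pulses, and Sec.~\ref{s6} discusses the scope of the result.

\section{The Model}\label{s2}

The potential of neuron $j=1,\dots,N$ in population $k=0,1$ obeys
\begin{equation}
\dot V_{j,k}=V_{j,k}^2+\eta_j+V_{th}(J_{in}S_k+J_{ex}S_{1-k})
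\end{equation}
and is reset from $+\infty$ to $-\infty$. Here $S_k$ is the fraction of population $k$ whose potential exceeds $V_{th}>0$. For large $V_{th}$ a pulse lasts about $1/V_{th}$. The $\eta_j$ follow a Lorentzian distribution with center $\bar\eta$ and half-width $\Delta>0$.

\subsection{Thermodynamic limit}

For $N\to\infty$ the Lorentzian ansatz gives closed equations for the firing rates $r_k>0$ and the mean potentials $v_k$~\cite{rp17}:
\begin{subequations}\label{fre}
\begin{align}
\dot r_k&=\Delta/\pi+2r_kv_k,\\
\dot v_k&=\bar\eta+v_k^2-\pi^2r_k^2+V_{th}(J_{in}S_k+J_{ex}S_{1-k}),\\
S_k&=\frac12-\frac1\pi\arctan\frac{V_{th}-v_k}{\pi r_k}.
\end{align}
\end{subequations}
Let $\kappa=\sqrt{\Delta/2}$. We measure $v_k$ in units of $\kappa$ and time in units of $1/\kappa$. We also put $x_k=\pi r_k/\kappa$, $\theta_k=\pi S_k$, $V=V_{th}/\kappa$, $\eta=\bar\eta/\kappa^2$ and $(K,C)=(J_{in},J_{ex})V_{th}/(\pi\kappa^2)$. Then
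\begin{subequations}\label{sys}
\begin{align}
\dot x_k&=2+2x_kv_k,\\
\dot v_k&=\eta+v_k^2-x_k^2+K\theta_k+C\theta_{1-k},
\end{align}
\end{subequations}
with $\theta_k=\arg(V-v_k+ix_k)$. From now on $V>0$ is fixed and arbitrary.

\subsection{Main result}

We use the term \emph{strange attractor} in the sense of Ref.~\cite{mv}. It is the suspension of a compact invariant set of a Poincar\'e map that attracts a set with non-empty interior and contains a dense orbit with a positive Lyapunov exponent.

\medskip
\noindent\textbf{Theorem.} \emph{For every $V_{th}>0$ and $\Delta>0$ there is a point $\Pi^*=(\bar\eta^*,J_{in}^*,J_{ex}^*)$, with $J_{in}^*>J_{ex}^*>0$, at which Eqs.~\eqref{fre} have a steady state $O^*$ with the following properties.}

(i) \emph{$O^*$ has a triple zero eigenvalue and one negative eigenvalue. In this state more than $2/3$ of the neurons of one population spike, and more than $1/2$ of the neurons of the other are quenched.}

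(ii) \emph{Every neighborhood of $\Pi^*$ contains parameters with a Shilnikov loop, that is, a homoclinic orbit to a saddle-focus with a positive saddle value.}

(iii) \emph{Every neighborhood of $\Pi^*$ contains an open set made up of parallel segments. On each segment, the system has a strange attractor for a set of parameters of positive length.}

(iv) \emph{Each of these segments contains an interval in which, for a residual set of parameters, infinitely many stable limit cycles coexist.}

\emph{The loops and attractors can be taken in any prescribed neighborhood of $O^*$.}

\medskip
In particular, all these attractors break the symmetry, and each has a mirror copy. By Fubini's theorem, the set of parameters $(\bar\eta,J_{in},J_{ex})$ with strange attractors is not of measure zero.

\section{Stationary solutions and their stability}\label{s3}

In a steady state $v_k=-1/x_k$, and
\begin{equation}\label{stat}
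E_k=\eta+K\theta_k+C\theta_{1-k},\qquad k=0,1,
\end{equation}
where
\begin{equation*}
E(x)=x^2-x^{-2},\qquad \theta(x)=\arctan\frac{x^2}{Vx+1}.
\end{equation*}
Both functions increase with $x$. A subscript $k$ always means evaluation at $x_k$. Since $E_k$ is the center of the distribution of total inputs, the fraction of spiking neurons is $\frac12+\frac1\pi\arctan(E_k/2)=\frac2\pi\arctan x_k^2$.

For $x_0>x_1$, one of Eqs.~\eqref{stat} fixes $\eta$, and their difference gives
\begin{equation}\label{mean}
K-C=\bar G\equiv\frac{E_0-E_1}{\theta_0-\theta_1}.
\end{equation}

\subsection{Linear response}

We introduce the abbreviations
\begin{gather*}
s=1/x,\quad n=V+2s,\quad D=(V+s)^2+x^2,\\
\xi=Vx,\quad y=x^4,\quad \rho=\frac{D}{n^2}=1+\frac{y-2\xi-3}{(\xi+2)^2}.
\end{gather*}
A small input $\delta I\,e^{\lambda t}$ to one population produces
\begin{equation*}
(\delta x,\delta v)=\frac{(2x,\ \lambda+2s)\,\delta I}{(\lambda+2s)^2+4x^2},
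\end{equation*}
and $\delta\theta=[(V+s)\delta x+x\,\delta v]/D$. Hence $\delta I=\mathcal G(\lambda)\,\delta\theta$, where
\begin{equation}
\mathcal G(\lambda)=\frac Dx\left[\lambda-2V+\frac{4D}{\lambda+2n}\right].
\end{equation}
The characteristic polynomial of Eqs.~\eqref{sys} is therefore $\chi(\lambda)\prod_k x_k(\lambda+2n_k)/D_k$, with
\begin{equation}\label{chi}
\chi(\lambda)=[\mathcal G_0(\lambda)-K][\mathcal G_1(\lambda)-K]-C^2 .
\end{equation}

Let $G,G',G'',G'''$ denote $\mathcal G$ and its $\lambda$-derivatives at $\lambda=0$. They are
\begin{gather}
G=2\rho(\xi+2)\Big(1+\frac1y\Big)=2\xi\Big(1+\frac1y\Big)+\frac{2(y+1)^2}{y(\xi+2)},\nonumber\\
G'=\frac Dx(1-\rho),\quad G''=\frac{D\rho}{xn},\quad G'''=-\frac{3G''}{2n}.\label{G}
\end{gather}
One has $G=dE/d\theta$, so $\bar G$ is the mean of $G$ over $[\theta_1,\theta_0]$. Two combinations will play a central role:
\begin{align}
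H&\equiv 2G'^2/G''=2(\xi+2)^3(\rho-1)^2/y,\label{H}\\
L&\equiv G-H=2\xi+8-(6\xi+8)/y.\label{L}
\end{align}
Differentiating $G$ and using $d\theta/dx=x/[\rho(\xi+2)]$, we obtain the identity
\begin{gather}
dG/d\theta=2G''(L-W),\label{id}\\
W=\xi\,\frac{\xi^2+8\xi+10-y-(\xi+1)(3\xi+5)/y}{(\xi+1)^2+y}.\nonumber
\end{gather}

\subsection{Elementary estimates}

The sign of $G'$ changes from positive to negative at the unique positive root $x_B$ of $x^4=2Vx+3$. Note that $x_B>3^{1/4}$. At this point $G=L=G_B\equiv x_B^4+2+x_B^{-4}$.

(a) \emph{$L$ increases with $x$, $G$ is strictly convex in $x$, and $G\ge4$.}

The first claim is clear from Eq.~\eqref{L}. For the second, write
\begin{equation*}
G=2V(x+x^{-3})+2(x^2+x^{-2})^2/(Vx+2).
\end{equation*}
The first term is strictly convex. The second is the square of a positive convex function divided by a positive affine one, and so is convex. Finally, $G=2D(x^2+s^2)/(xn)\ge4$, because $D\ge2x(V+s)\ge xn$.

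(b) \emph{$G_B>2V+16/3$ and $G_B>G|_{x=1}$.}

With $1/y\ge1/3-(y-3)/9$ we get $G_B\ge16/3+16Vx_B/9$, which gives the first inequality. Next, $G_B>5+2Vx_B$ and $G|_{x=1}=4V+8/(V+2)$. It thus suffices to show
\begin{equation*}
2V(2-x_B)\le5-8/(V+2).
\end{equation*}
The right side exceeds $1$, which settles the cases $x_B\ge2$ and $V\le1/2$. Otherwise the right side is at least $9/5$, while the left side is less than $x_B^3(2-x_B)\le27/16$.

(c) \emph{For $x\le1$,}
\begin{equation*}
G+L\le4,\quad 3G+L\le8V+12,\quad \frac{2G}\rho+L\le4V+16.
\end{equation*}
Indeed, $G\le2\xi(1+1/y)+y+2+1/y$. Hence
\begin{align*}
G+L&\le4\xi(1-1/y)+y+10-7/y,\\
3G+L&\le8\xi+3y+14-5/y,\\
2G/\rho+L&=6\xi+16-2\xi/y,
\end{align*}
and it remains to use $y\le1$ and $\xi\le V$.

(d) \emph{If $x_1\le1$ and $x_0\ge x_B$, then $\bar G>W_0$ and $\bar G>W_1$.}

For $y\le1$ we have $W\le5\xi/(\xi+1)^2\le5/4$, so $W_1<4\le\bar G$. Further, $E_0-E_1>x_0^2-x_1^2$ and
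\begin{equation*}
\theta_0-\theta_1<\tan\theta_0-\tan\theta_1<\frac{x_0^2-x_1^2}{\xi_0+1},
\end{equation*}
so $\bar G>\xi_0+1$. The inequality $W<\xi+1$ is equivalent to
\begin{equation*}
5\xi^2+7\xi-1<(\xi+1)y+\xi\Big[y+\frac{(\xi+1)(3\xi+5)}y\Big].
\end{equation*}
The bracket is at least $2\sqrt3(\xi+1)>3(\xi+1)$. For $y\ge2\xi+3$ the right side therefore exceeds $5\xi^2+8\xi+3$. Thus $W_0<\xi_0+1<\bar G$.

\section{Non-symmetric solutions and bifurcations}\label{s4}

\subsection{Triple zero eigenvalue}

We consider the region $x_0\ge x_B$, $0<x_1\le1$. Put $p=-G_0'\ge0$, $q=G_1'>0$ and $u_k=G_k-K$. Then
\begin{gather*}
\chi(0)=u_0u_1-C^2,\qquad \chi'(0)=qu_0-pu_1,\\
\chi''(0)=G_0''u_1+G_1''u_0-2pq .
\end{gather*}
All three vanish if
\begin{equation}\label{tz}
u_0=\tau p,\quad u_1=\tau q,\quad C=\tau\sqrt{pq},
\end{equation}
where $\tau=2pq/(qG_0''+pG_1'')$. The two resulting values of $K$ must agree, and Eq.~\eqref{mean} must hold. This leaves two equations for $(x_0,x_1)$:
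\begin{subequations}\label{F}
\begin{align}
F_1&\equiv(G_0-\tau p)-(G_1-\tau q)=0,\\
F_2&\equiv G_0-\tau p-\tau\sqrt{pq}-\bar G=0.
\end{align}
\end{subequations}

Let $w=pG_1''/(qG_0''+pG_1'')\in[0,1)$. Then $\tau p=(1-w)H_0$ and $\tau q=wH_1$. By (a),
\begin{equation}\label{Klow}
G_0-\tau p=L_0+wH_0\ge G_B .
\end{equation}
Where $F_1=0$, we define $K$ and $C$ by Eq.~\eqref{tz}. The numbers $\ell_k=K-L_k$ then satisfy
\begin{equation}\label{ell}
\ell_0=wH_0,\quad \ell_1=(1-w)H_1,\quad C^2=\ell_0\ell_1 .
\end{equation}

Suppose that $F_1=0$ and $F_2\ge0$, so that $C\le K-\bar G\le K-4$. By (c), $\ell_1\ge K+G_1-4\ge2K-4>2C$, and hence $2\ell_0\le C$. Since $C\le K-\bar G=\ell_0+L_0-\bar G$, we get
\begin{equation}\label{apriori}
0\le\ell_0\le L_0-\bar G<2(\xi_0+2).
\end{equation}
In particular $\frac2\pi E_0<\bar G<2Vx_0+8$. This forces $x_0<x_{\max}$ for some $x_{\max}>x_B$ that depends only on $V$.

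Now take the rectangle $x_B\le x_0\le x_{\max}$, $x_{\min}\le x_1\le1$, and examine its sides.
\begin{itemize}
\item On $x_1=1$ we have $F_1>0$, by Eq.~\eqref{Klow} and (b).
\item On $x_1=x_{\min}$ we have $F_1<0$ if $x_{\min}$ is small. Indeed, $G_1$ grows like $x_1^{-4}$, $q$ grows like $x_1^{-3}$, and $\tau\le2p/G_0''$ is bounded.
\item On $x_0=x_B$ we have $\tau=0$, so $F_1=0$ means $G_1=G_0$. Strict convexity then gives $\bar G<G_0$, that is, $F_2>0$.
\item On $x_0=x_{\max}$, $F_1=0$ implies $F_2<0$, as shown above.
\end{itemize}
The vector $(F_1,F_2)$ therefore winds once around the origin along the boundary. Its zeros form a non-empty compact set $\mathcal Z$ inside the rectangle, of total degree $\pm1$. At each of them $K>C>0$, $x_0^2>\sqrt3$ and $x_1<1$. The last two inequalities give the fractions of neurons stated in (i).

\subsection{Non-degeneracy}

We show that, at every point of $\mathcal Z$, the fourth eigenvalue is negative and the quadratic term of the stationary equations does not vanish. Let
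\begin{equation*}
A_k=\frac{G_k''}{|G_k'|}=\frac{\rho_k}{n_k|1-\rho_k|},\qquad
\nu=\frac{A_1}{A_0}=\frac{u_1}{\ell_1}=\frac{\ell_0}{u_0}.
\end{equation*}
Then $\tau=2/(A_0+A_1)$, and Eqs.~\eqref{chi} and \eqref{G} give
\begin{align*}
\chi'''(0)&=\tfrac32\tau pq\,\big[A_0^2-A_1^2-A_0/n_0-A_1/n_1\big]\\
&=\tfrac32\tau pq\,\big[A_0^2/\rho_0-A_1^2/\rho_1\big].
\end{align*}
The characteristic polynomial is $\lambda^3(\lambda-\lambda_4)$. Hence $\lambda_4<0$ if and only if $\chi'''(0)>0$, that is, $\nu^2\rho_0<\rho_1$.

By Eq.~\eqref{Klow} and (b), $K>2V+16/3$. With (c) this gives $3G_1+L_1<4K$ and $2G_1+\rho_1L_1<3\rho_1K<(2+\rho_1)K$. Since $\nu=(G_1-K)/(K-L_1)$, these inequalities mean that
\begin{equation}\label{nu}
\nu<1/3,\qquad \nu<\rho_1/2 .
\end{equation}
It now suffices to show $\nu\rho_0\le2$. For $\rho_0\le6$ this follows from Eq.~\eqref{nu}. For $\rho_0>6$ we use $y<\rho(\xi+2)^2$ in Eq.~\eqref{H}, followed by Eq.~\eqref{apriori}:
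\begin{equation*}
2H_0>4(\xi_0+2)\frac{(\rho_0-1)^2}{\rho_0}>2(\xi_0+2)(\rho_0+2)>\ell_0(\rho_0+2).
\end{equation*}
As $\nu=\ell_0/(H_0-\ell_0)$, this gives $\nu\rho_0<2$. Thus $\lambda_4<0$.

Next, regard Eqs.~\eqref{stat} as equations for $(\theta_0,\theta_1)$. Their Jacobian matrix is symmetric and has rank one. Its kernel is spanned by $(1,e)$, where $e=\sqrt{u_0/u_1}$. The quadratic term of the equations, reduced to this kernel, is proportional to
\begin{equation*}
B=(dG/d\theta)_0+e^3(dG/d\theta)_1 .
\end{equation*}
From $G''=2G'^2/H$ and Eqs.~\eqref{tz} and \eqref{ell} we find $e^3G_1''/G_0''=H_0/(eH_1)=\sqrt{\ell_0/\ell_1}$. The identity \eqref{id} then yields
\begin{equation}
B=2G_0''\sqrt{\ell_0}\left[\frac{L_0-W_0}{\sqrt{\ell_0}}+\frac{L_1-W_1}{\sqrt{\ell_1}}\right].
\end{equation}
By (d) and Eq.~\eqref{mean}, $L_k-W_k>L_k-\bar G=\sqrt{\ell_0\ell_1}-\ell_k$. The two terms in the bracket thus exceed $\sqrt{\ell_1}-\sqrt{\ell_0}$ and $\sqrt{\ell_0}-\sqrt{\ell_1}$, respectively. Therefore $B>0$.

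\subsection{The limit equation}\label{s4c}

Near a non-degenerate triple zero, the rescaled dynamics is governed by a third-order equation~\cite{ir}. We shall meet it in the form
\begin{equation}\label{jerk}
U'''+(2\sigma-1)U''+(m-2\sigma)U'=\tfrac m2(1-U^2),
\end{equation}
where primes now denote time derivatives. The equilibrium $U=-1$ has eigenvalues $1$ and $-\sigma\pm i\omega$, with $\omega^2=m-\sigma^2$.

For $\sigma=1/2$, Eq.~\eqref{jerk} is reversible under $(U,t)\to(-U,-t)$. It is then a rescaling of the Michelson system $f'''+f'+f^2/2=c^2$, with $c^2=m^2/[2(m-1)^3]$. At $m_*=30/11$, that is, at $c=15\sqrt{22/19^3}$, two facts are known.

First, the one-dimensional separatrices of $U=-1$ and $U=1$ coincide along the Kuramoto--Tsuzuki solution~\cite{kt}
\begin{equation}\label{kt}
U=\alpha T^3+(1-\alpha)T,\quad T=\tanh\tfrac t2,\quad \alpha=\tfrac{11}2 .
\end{equation}
Second, the two-dimensional unstable manifold of $U=1$ intersects the two-dimensional stable manifold of $U=-1$, and the intersection is topologically transversal~\cite{ir}. See also properties (M4)--(M6) in Ref.~\cite{bir}.

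We need the connection \eqref{kt} to break with non-zero speed as $m$ varies at $\sigma=1/2$. Its unfolding is studied in Ref.~\cite{bir}, but the following direct argument is enough here.

Let $U_m(t)$ be the unstable separatrix of $U=-1$ that continues Eq.~\eqref{kt}, normalized by $U_m(0)=0$. By reversibility, the splitting is measured by $U_m''(0)$. Suppose that its $m$-derivative vanishes at $m_*$. Then $R=\partial_mU_m$ satisfies $R(0)=R''(0)=0$ and
\begin{equation}\label{R}
R'''+(m_*-1)R'+m_*UR=\tfrac12(1-U^2)-U',
\end{equation}
so $R$ is odd.

The unstable eigenvalue equals $1$ for all $m$. Hence $U_m+1$ is a convergent power series in $e^t=(1+T)/(1-T)$, analytic in $m$. It follows that $R$ is holomorphic and vanishes at $T=-1$. By oddness the same holds at $T=1$.

In the variable $T$, Eq.~\eqref{R} has polynomial coefficients. Its only singular points are $T=\pm1$ and a regular singular point at infinity. Thus $R$ is entire with polynomial growth, and so is a polynomial in $T$. If its degree $d$ exceeded $3$, the coefficient of $T^{d+3}$ would give $d(d+1)(d+2)/8=m_*\alpha=15$. This means $d=4$, which is impossible for odd $R$.

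Therefore $R$ is a multiple of $T^3-T$, and the cubic ansatz in Eq.~\eqref{kt} solves Eq.~\eqref{jerk} to first order in $m-m_*$. But the highest and lowest powers of $T$ in that ansatz require
\begin{equation*}
m\alpha=15,\qquad 6\alpha-3=2m\alpha .
\end{equation*}
Linearizing these relations forces $\delta\alpha=\delta m=0$, a contradiction.

Now surround $U=1$, whose eigenvalues are $-1$ and $1/2\pm i\omega$, by a small cylinder with its axis along the stable manifold. For $m$ slightly above $m_*$, the separatrix enters the cylinder at a distance of order $m-m_*$ from the axis. It spirals outward and leaves through the side. As $m\to m_*$, the exit point approaches the circle cut out by the unstable manifold, and the exit angle tends to infinity.

By topological transversality, this circle contains a short arc with two properties. The flow carries the whole arc into a small neighborhood of $U=-1$, and it carries the two ends to opposite sides of the local stable manifold. Both properties persist under small perturbations.

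Let $[m_1,m_2]$ be an interval, close to $m_*$, on which the exit angle sweeps this arc once. By continuity in $\sigma$, the following holds for all $\sigma$ close enough to $1/2$.

\medskip
(S) \emph{For $m\in[m_1,m_2]$ the separatrix of $U=-1$ returns to a small neighborhood of this equilibrium in a bounded time. For $m=m_1$ and $m=m_2$ it returns on opposite sides of the local stable manifold.}
\medskip

Property (S) survives perturbations of the vector field that are $C^1$-small on a fixed compact set. We fix an \emph{irrational} $\sigma\in(1/2,1)$ for which it holds.

\subsection{Homoclinic loops}

We return to Eqs.~\eqref{sys} and prescribe the three small eigenvalues. For small $\varepsilon>0$, we require that $\chi$ be divisible by
\begin{equation*}
P(\lambda)=(\lambda-\varepsilon)(\lambda^2+2\sigma\varepsilon\lambda+m\varepsilon^2).
\end{equation*}
The remainder $R_0+R_1\lambda+R_2\lambda^2$ is analytic in $(x_0,x_1,K,C,\varepsilon,m)$. At $\varepsilon=0$ it is the Taylor polynomial of $\chi$.

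At $\varepsilon=0$, the equation $R_2=0$ is linear in $K$ with a non-zero coefficient, and $R_0=0$ gives $C=\sqrt{u_0u_1}>0$. By the implicit function theorem, these two equations determine $K$ and $C$ for small $\varepsilon$ and for $(x_0,x_1)$ in a compact neighborhood $\mathcal U$ of $\mathcal Z$. What remains is to find zeros of
\begin{equation*}
\Phi_{\varepsilon,m}(x_0,x_1)=(R_1,\ K-C-\bar G).
\end{equation*}

At $\varepsilon=0$, elimination of $K$ gives
\begin{equation*}
R_1=F_1\,(qG_0''+pG_1'')/(G_0''+G_1''),
\end{equation*}
and the second component of $\Phi$ equals $F_2$ wherever $F_1=0$. The linear homotopy between $\Phi_{0,m}$ and $(F_1,F_2)$ thus vanishes only on $\mathcal Z$. Hence $\Phi_{\varepsilon,m}$ has degree $\pm1$ on $\mathcal U$ for small $\varepsilon$.

By the Leray--Schauder continuation principle~\cite{ls}, the zeros of $\Phi_{\varepsilon,m}$ in $\mathcal U\times[m_1,m_2]$ contain a connected set $\mathcal C_\varepsilon$ that joins $m=m_1$ to $m=m_2$. As $\varepsilon\to0$, this set approaches $\mathcal Z\times[m_1,m_2]$. Each of its points defines parameters $(\eta,K,C)$ and a steady state $O$ whose small eigenvalues are the roots of $P$.

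Since $\lambda_4<0$, near each point of $\mathcal Z$ there is an attracting three-dimensional center manifold. It has any prescribed finite smoothness, also in the parameters. By compactness, finitely many such manifolds suffice.

At a point of $\mathcal Z$ the kernel of the linearization is one-dimensional, and $\delta\theta_0\ne0$ on it. The zero eigenvalue therefore has a single Jordan block, and $\vartheta=\theta_0-\theta_0(O)$, $\dot\vartheta$, $\ddot\vartheta$ are coordinates on the center manifold. In these coordinates
\begin{equation*}
P(d/dt)\,\vartheta=\beta\vartheta^2+O\big(|\vartheta|^3+|\vartheta\dot\vartheta|+|\vartheta\ddot\vartheta|+\dot\vartheta^2+\ddot\vartheta^2\big).
\end{equation*}
The coefficient $\beta$ is bounded away from zero, because $B\ne0$ on $\mathcal Z$. The substitution
\begin{equation*}
\vartheta(t)=-\frac{m\varepsilon^3}{2\beta}\,[1+U(\varepsilon t)]
\end{equation*}
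turns this equation into Eq.~\eqref{jerk}, with an error $O(\varepsilon)$ in $C^1$ on compact sets. So (S) holds along $\mathcal C_\varepsilon$ for small $\varepsilon$.

Let $\mu$ be the signed distance of the returning separatrix from the local stable manifold of $O$ in the full phase space. Its sign does not depend on the choice of center manifold. It is locally an analytic function of $(\eta,K,C)$, because the invariant manifolds of a hyperbolic equilibrium of an analytic system depend analytically on parameters.

By (S), $\mu$ takes both signs on the connected set $\mathcal C_\varepsilon$. Hence there is a point $\Pi_\varepsilon$ at which $\mu=0$ and near which $\mu$ is not identically zero. At $\Pi_\varepsilon$ the system has a homoclinic loop with saddle value $(1-\sigma)\varepsilon>0$. Along a subsequence $\varepsilon\to0$, the points $\Pi_\varepsilon$ and the loops converge to a point of $\mathcal Z$. We take that point as $(\Pi^*,O^*)$. This proves (i) and (ii).

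\subsection{Strange attractors and multistability}

We use the following known results on H\'enon-like maps. Consider a family of planar diffeomorphisms that is sufficiently close to
\begin{equation}\label{quad}
(Y,Z)\mapsto(0,\ a-Z^2)
\end{equation}
in the $C^r$ norm in $(Y,Z,a)$, where $r$ and the compact domain are fixed and large. Such a family has a strange attractor for a set of $a$ of positive measure~\cite{mv,viana}. It also generically unfolds a quadratic homoclinic tangency of a dissipative saddle (Ref.~\cite{pt}, Chap.~6). It therefore has infinitely many sinks for a residual subset of some interval of $a$~\cite{newhouse}.

The link between saddle-focus loops and such maps is well known~\cite{gkn,os,homburg}. We give the rescaling in full, because our loop need not be unfolded with non-zero speed.

Choose a line through $\Pi_\varepsilon$, with coordinate $h$, on which $\mu$ vanishes to a finite order $d\ge1$. Since $\sigma$ is irrational, the eigenvalues $1$ and $-\sigma\pm i\omega$ are non-resonant. The flow on the center manifold can then be linearized near $O$, to any prescribed finite smoothness in coordinates and parameters, provided that the manifold is smooth enough~\cite{lin}. We fix this smoothness before choosing $\varepsilon$. After rescaling time, the local equations are
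\begin{equation*}
\dot z=z,\qquad \dot\zeta=(-\sigma+i\omega)\zeta,
\end{equation*}
where $\sigma$ and $\omega$ now depend smoothly on $h$.

A point $(X,z)$ of the section $\zeta=X>0$, with $z>0$, reaches $z=1$ at $\zeta=Xz^{\sigma-i\omega}$. The global part of the loop maps this second section diffeomorphically back to the first. The return map is thus
\begin{subequations}\label{ret}
\begin{align}
\bar X&=X_*+O(z^\sigma),\\
\bar z&=\tilde\mu+bXz^\sigma\cos(\omega\ln z-\psi)+O(z^{2\sigma}),
\end{align}
\end{subequations}
with $b,X_*>0$. Here $\tilde\mu$ equals $h^d$ times a smooth non-vanishing factor. In the error terms, each $z$-derivative costs a factor $1/z$ and each $h$-derivative a factor $|\ln z|$.

The cosine term has critical points $z_j\to0$, given by
\begin{equation*}
\omega\ln z_j-\psi=\arctan(\sigma/\omega)-j\pi .
\end{equation*}
Define $X_j$ by $\bar X(X_j,z_j)=X_j$. Let $-2Q_j$ be the second $z$-derivative of the cosine term at $(X_j,z_j)$. Then $|Q_j|\asymp z_j^{\sigma-2}$, where $\asymp$ means that the ratio is bounded above and below by positive constants. We substitute
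\begin{gather*}
X=X_j+z_j^{3/2-\sigma}Y,\qquad z=z_j+Z/Q_j,\\
a=Q_j\,[\bar z(X_j,z_j)-z_j].
\end{gather*}
This brings Eqs.~\eqref{ret} to the form \eqref{quad}. The terms that couple $Y$ and $Z$ are $O(z_j^{\sigma-1/2})$, and the cubic term in $Z$ is $O(z_j^{1-\sigma})$. The term $O(z^{2\sigma})$ contributes $O(z_j^{2\sigma-1})$. Since $1/2<\sigma<1$, all errors tend to zero together with their derivatives in $(Y,Z,h)$. The Jacobian is asymptotically constant and of order $z_j^{2\sigma-1}$.

It remains to show that $a$ can serve as the parameter. We have
\begin{equation*}
a=Q_j\big[\tilde\mu(h)+(-1)^j\gamma\,z_j^\sigma(1+o(1))\big],\qquad\gamma>0 .
\end{equation*}
For large $j$ of suitable parity, the bracket vanishes at some $h_j>0$ with $h_j^d\asymp z_j^\sigma$. In particular, $h_j$ is exponentially small in $j$, while $|\ln z_j|=O(j)$. Regard $z_j^{2-2\sigma}a$ as a function of $h/h_j$ near $1$. Its derivatives are bounded, and its first derivative is bounded away from zero. Hence $h$ is a smooth function of $a$ on any bounded interval, and its derivatives tend to zero as $j\to\infty$.

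The rescaled families therefore converge to Eq.~\eqref{quad} in $C^r$. Fix a large $j$. Closeness to Eq.~\eqref{quad} is an open condition, so it also holds on all nearby parallel segments in parameter space. Attractors of the return map give attractors of Eqs.~\eqref{sys}, because the center manifold attracts nearby orbits with asymptotic phase. This proves (iii) and (iv).

\section{Narrow pulses}\label{s5}

For $V_{th}\gg\sqrt\Delta$ the point $\Pi^*$ can be located explicitly. With
\begin{equation*}
\Omega=(4\Delta V_{th}^5/81)^{1/7},
\end{equation*}
we show that, as $V_{th}/\sqrt\Delta\to\infty$,
\begin{gather}
J_{in}^*\sim2\pi\Omega,\qquad J_{ex}^*\sim\pi\Omega,\qquad\bar\eta^*\sim-\Omega^2,\nonumber\\
\pi r_0\sim\Omega,\qquad \pi r_1\sim\Delta V_{th}/(3\Omega^2).\label{law}
\end{gather}
In this limit almost all neurons of one population spike, and almost all neurons of the other are quenched.

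Take any point of $\mathcal Z$. By Eq.~\eqref{apriori}, $\frac2\pi(E_0-E_1)<2Vx_0+8$, so $x_0$ and $s_1$ are $O(V)$. Hence $n_k\asymp V$ and $D_k\asymp V^2$. Also $x_0>(2V)^{1/3}$ and $L_0\le K\le2L_0$, so $K\asymp Vx_0$.

Put $M=D_0-n_0^2=x_0^2-2Vs_0-3s_0^2$. Equations~\eqref{G} give
\begin{gather*}
p\asymp M/x_0,\qquad q\asymp Vs_1^2,\qquad G_1\asymp Vs_1^3,\\
A_0\asymp V/M,\qquad A_1\asymp1/s_1 .
\end{gather*}
The bound $\nu<1/3$ implies $\tau\asymp M/V$ and $M=O(Vs_1)$. The bound $C<K$ implies $M^3s_1^2=O(V^3x_0^3)$. Together they yield $M=O(Vx_0^{3/5})$, and therefore $x_0=O(V^{5/7})$. From $G_1=K+\tau q$ we then obtain $s_1=O(x_0^{3/5})$.

Thus $s_1\ll x_0\ll V$. It follows that $\bar G\sim Vx_0$ and $L_0\sim G_0\sim2Vx_0$, so
\begin{equation*}
K\sim2Vx_0,\qquad C\sim Vx_0,\qquad\eta\sim-x_0^2 .
\end{equation*}
Now $M^3s_1^2\asymp V^3x_0^3$, and the upper bounds on $M$ and $s_1$ must both be attained in order of magnitude. Consequently $M\sim x_0^2$, $p\sim x_0$, $q\sim2Vs_1^2$ and $G_1\sim2Vs_1^3\gg K$. Hence $\tau=(G_1-K)/q\sim s_1$.

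Finally, $A_0\sim V/x_0^2$ and $A_1\sim1/(2s_1)$. The relations $2/\tau=A_0+A_1$ and $C^2=\tau^2pq$ become
\begin{equation*}
s_1\sim3x_0^2/(2V),\qquad 2s_1^4\sim Vx_0 .
\end{equation*}
They give $x_0^7\sim8V^5/81$. In the original units, these results are Eqs.~\eqref{law}.

The couplings in Eqs.~\eqref{law} diverge as the pulse width tends to zero, and this divergence has a simple cause. For instantaneous pulses~\cite{mpr}, $V_{th}S_k$ is replaced by $r_k$, and $\mathcal G$ becomes proportional to $[(\lambda+2s)^2+4x^2]/x$. Then $G'>0$ in both populations. If $C\ne0$ and $\chi(0)=0$, the numbers $u_0$ and $u_1$ have the same sign, so $\chi'(0)=G_0'u_1+G_1'u_0\ne0$. A zero eigenvalue is then always simple. The mechanism of Sec.~\ref{s4} therefore requires pulses of finite width.

\section{Discussion}\label{s6}

We have proved that two identical QIF populations with symmetric excitatory coupling can be collectively chaotic, whatever the pulse width and the heterogeneity. No delay, adaptation or forcing is needed. Two populations are the minimum, since a single one obeys planar equations. For the same reason, the symmetric subspace of Eqs.~\eqref{fre} contains no chaos. We have also shown that the bistability found in Ref.~\cite{rp17} is not the limit, since the same four equations can have infinitely many attractors at once.

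The theorem covers the values $V_{th}=50$ and $\Delta=1$ used in Ref.~\cite{rp17}, but it chooses $\bar\eta$ and the couplings. The attractors it produces have small amplitude. They resemble the chimera-like states of that work in that one population is mostly active and the other mostly quenched. We have not proved that the particular large-amplitude oscillations computed there are chaotic. We also make no claim about inhibitory coupling, finite networks, or perturbations away from the Lorentzian manifold.

The arguments of Secs.~\ref{s4}\,C--E use only analyticity, a non-zero degree, a negative fourth eigenvalue and a non-zero quadratic term at a nilpotent triple zero. They may therefore be useful for other neural mass models in which the singular point cannot be found in closed form.

\end{document}
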